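\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kloosterman fractions and lattice points]{Kloosterman fractions and lattice points above a low horocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the points of an arbitrary $SL_2(\Z)$-orbit in the upper half plane that have imaginary part at least $1/X$ and real part in a given interval, with error $O(X^{41/62+\eps})$. This goes below the exponent $2/3$ in Good's bound for the corresponding Weyl sums. The same saving is obtained for the distribution of the shortest solution of $ad-bc=1$, as $(c,d)$ runs over the dilates of any convex region about the origin.
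\end{abstract}

\maketitle

\section{Introduction}

In 1983, in \cite{Go}, Good developed a local form of the Selberg trace formula. He used it to count the double cosets of a Fuchsian group with respect to the stabilizers of two objects, each of which may be a point, a cusp or a closed geodesic. Two points give the hyperbolic circle problem. For a point $z$ and the cusp of $\G=SL_2(\Z)$, and a fixed integer $h\ne0$, his theorem gives
\begin{equation}\label{good}
\sum_{\substack{\g\in\G_\infty\backslash\G\\ \Im\g z\ge1/X}}e(h\Re\g z)\ll X^{2/3+\eps},
\end{equation}
where $\G_\infty$ is the stabilizer of $\infty$. The exponent is the one found by Selberg for the circle problem, and it arises in the same way. Smoothing the cutoff over a relative width $1/T$ changes about $X/T$ terms, while the spectral expansion of the smoothed sum, estimated by absolute values, contributes $(XT)^{1/2}$. The true exponent is expected to be $1/2$.

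In 1990 Dinaburg and Sinai \cite{DS} showed that the shortest solution $(a,b)$ of $ad-bc=1$, measured against $(c,d)$, is uniformly distributed. Fujii \cite{Fu} obtained a rate from Weil's bound for Kloosterman sums. Risager and Rudnick \cite{RR} observed that for the Euclidean norm the Weyl sums of this problem are essentially the sums \eqref{good}.

In this paper we improve the exponent in \eqref{good} for every $z$. The estimate is uniform in a long range of $h$, so that it passes without loss to counts with sharp cutoffs.

\subsection{A lattice point theorem}
For an arc $I\subset\R/\Z$ of length $|I|$, let
\[
N(z;X,I)=\#\{\g\in\G_\infty\backslash\G:\ \Im\g z\ge1/X,\ \Re\g z\in I\}.
\]
Power saving error terms for this count, valid for general cofinite groups, were given by Truelsen \cite{Tr} and by Horesh and Nevo \cite{HN}. For the modular group Weil's bound gives the error $O(X^{3/4+\eps})$. When $z$ is a Heegner point, the numbers $\Re\g z$ are normalized roots of quadratic congruences. In that setting the exponent $3/4$ for the Weyl sums is due to Hooley \cite{Ho}, and the spectral method was developed by Bykovski\u\i\ \cite{By} and Hejhal \cite{He}.

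The barrier at $2/3$ has lately been studied for the circle problem. Chatzakos, Cherubini, Lester and Risager \cite{CCLR} gain a power of a logarithm at pairs of Heegner points. Powers of $X$ have been saved on average over the centers, or for almost all centers; see \cite{Bi} and \cite{CD}. For \eqref{good} we know of no exponent below $2/3$ in the literature. In Section~\ref{sec:app} we prove

\begin{theorem}\label{thm:orbit}
Fix any $z$ in the upper half plane. Then for $X\ge1$, uniformly in the arc $I$,
\[
N(z;X,I)=\frac3\pi|I|X+O_{z,\eps}\big(X^{41/62+\eps}\big).
\]
The sum in \eqref{good} is $O_{z,\eps}(X^{41/62+\eps})$, uniformly for $1\le|h|\le X^{21/62}$.
\end{theorem}

Here $41/62=2/3-1/186$.

\subsection{Kloosterman fractions in star-shaped regions}
The condition $\Im\g z\ge1/X$ puts the bottom row of $\g$ in an ellipse. Our argument uses neither the arithmetic nor the curvature of this ellipse. Call $\Omega\subset\R^2$ \emph{admissible} if it is given in polar coordinates by $0\le\rho\le\rho_\Omega(\vartheta)$, where $\rho_\Omega$ is a positive Lipschitz function on the circle. Every compact convex set with the origin in its interior is admissible.

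Let $\Z^2_*$ be the set of primitive vectors. For $v=(c,d)\in\Z^2_*$ choose $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$ and put
\[
\xi(v)=\Re\g i=\frac{ac+bd}{c^2+d^2}\in\R/\Z.
\]
If $\xi(v)$ is taken in $[-\frac12,\frac12]$, the shortest solution of $ad-bc=1$ has length $(\xi(v)^2|v|^2+|v|^{-2})^{1/2}$. When $|d|\ll|c|$, the number $\xi(v)$ is within $O(|v|^{-2})$ of the Kloosterman fraction $\bar d/c$. Theorem~\ref{thm:orbit} will be deduced from the following result.

\begin{theorem}\label{thm:main}
Let $\Omega$ be admissible, of area $|\Omega|$, and let $R\ge1$. Then, uniformly for $1\le|h|\le R^{21/31}$,
\begin{equation}\label{weyl}
\sum_{v\in R\Omega\cap\Z^2_*}e(h\xi(v))\ll_{\Omega,\eps}R^{41/31+\eps}.
\end{equation}
Moreover, uniformly in the arc $I$,
\begin{equation}\label{count}
\#\{v\in R\Omega\cap\Z^2_*:\ \xi(v)\in I\}=\frac6{\pi^2}|\Omega||I|R^2+O_{\Omega,\eps}\big(R^{41/31+\eps}\big).
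\end{equation}
\end{theorem}

In this notation Weil's bound gives $R^{3/2+\eps}$ for convex $\Omega$, and \eqref{good} gives $R^{4/3+\eps}$ for ellipses and fixed $h$. The latter detects cancellation in an annulus of radius $R$ only when its width exceeds $R^{1/3}$. We are able to treat much thinner annuli.

\begin{theorem}\label{thm:thin}
Let $\Omega$ be admissible. For every $\eta>0$ there is a $\delta>0$ such that, for $R^{1/5+\eta}\le K\le R$, the number of primitive $v\in(R+K)\Omega\setminus R\Omega$ with $\xi(v)\in I$ is
\[
\frac6{\pi^2}|\Omega|(2RK+K^2)\big(|I|+O_{\Omega,\eta}(R^{-\delta})\big).
\]
\end{theorem}

The proofs rest on the fact that $\bar d/c$ hardly changes under a change of basis of $\Z^2$. We cut a thin annulus along Farey arcs, and on each arc we choose a basis in which the points have smaller coordinates. The pieces become tubes with well separated slopes, and these overlap very little. The original sum is thus replaced by short Kloosterman sums to smaller moduli, taken at many different places. A second moment, supplied by spectral theory, recovers the exponent $2/3$. A sixth moment, supplied by Weil's bound, improves it.

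Each ingredient has a history. Farey arcs are used in a similar way for the Euclidean circle problem by Iwaniec and Mozzochi \cite{IM}. The overlap estimate is C\'ordoba's argument \cite{Co} for the Kakeya problem. High moments of short sums go back to Davenport and Erd\H os \cite{DE}, and their combination with shifts and H\"older's inequality is the method of Burgess \cite{Bu}, which Friedlander and Iwaniec \cite{FI} applied to incomplete Kloosterman sums.

\begin{remark}
It matters that the region in which $v$ lies does not depend on $\xi(v)$. This fails for hyperbolic discs, and we obtain nothing new for the circle problem itself.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:basis} carries out the change of basis, and Section~\ref{sec:tubes} bounds the overlap of the tubes. In Section~\ref{sec:kuz} we prove a mean square estimate for sums of Kloosterman sums, which is applied to wide annuli in Section~\ref{sec:wide}. Thin annuli are treated in Section~\ref{sec:thin}. The three theorems are deduced in Section~\ref{sec:app}.

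\begin{remark}
We write $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. In a fraction $\bar d/c$, the bar denotes an inverse modulo the denominator. By conjugation we may take $h\ge1$, and we do so from now on. Implied constants may depend on $\eps$, on the region, on fixed smooth weights and on the integer $k$ of Section~\ref{sec:thin}. They never depend on $h$. The value of $\eps$ may change from line to line.
\end{remark}

\section{A change of basis on Farey arcs}\label{sec:basis}

Fix a constant $A\ge1$ and a Lipschitz function $r$ on $\R$ that is bounded above and below by positive constants. For $1\le T\le R$ put $K=R/T$ and
\[
\cA(R,T;A)=\Big\{(c,d)\in\R^2:\ c>0,\ \Big|\log\frac{c}{R\,r(d/c)}\Big|\le\frac AT\Big\}.
\]
On this set
\begin{equation}\label{onA}
c\asymp R,\qquad c=R\,r(d/c)+O(K).
\end{equation}
We call a smooth function $G$ on $\R^2$ \emph{adapted to} $(R,T)$ if it is supported in $\cA(R,T;A)\cap\{|d|\le2c\}$ and, for every $j\ge0$, its partial derivatives of order $j$ are $O_j(K^{-j})$. Our object is to estimate
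\[
\Sigma(G)=\sum_{(c,d)\in\Z^2_*}G(c,d)\,e\Big(\frac{h\bar d}{c}\Big).
\]
The trivial bound is $RK=R^2/T$.

Let $B$ be a parameter satisfying
\begin{equation}\label{Brange}
B_0\le B\ll\min(K,T^{1/2}),
\end{equation}
where $B_0\ge2$ is a constant, depending on $r$ and $A$, to be chosen in Section~\ref{sec:tubes}. Take a smooth $\omega\ge0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For each reduced fraction $p/q$ with $1\le q\le B$ set
\[
\omega_{p/q}(\theta)=\omega\big(B(q\theta-p)\big)\Big/\sum_{p_1/q_1}\omega\big(B(q_1\theta-p_1)\big),
\]
the sum being over the same set of fractions. The denominator is at least $1$ by Dirichlet's theorem. It has $O(1)$ nonzero terms, because a parallelogram of area $16$ centered at the origin contains $O(1)$ primitive vectors. Hence the $\omega_{p/q}$ sum to $1$, and $\omega_{p/q}^{(j)}\ll_jB^{2j}\ll_jT^j$.

Let $\cG$ be the set of matrices
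\[
g=\begin{pmatrix}q'&p'\\q&p\end{pmatrix}\in\G\qquad\text{with}\qquad1\le|q|\le B,\quad|p|\le3|q|.
\]
For $g\in\cG$ put $G_g(c,d)=G(c,d)\,\omega_{p/q}(d/c)$. This function is again adapted to $(R,T)$. Fractions with $|p|>3|q|$ can be ignored, since their weights vanish on $[-2,2]$.

If $(c,d)=(x,y)g$, then
\begin{equation}\label{coords}
c=q'x+qy,\qquad x=pc-qd,\qquad\frac dc=\frac pq-\frac x{qc}.
\end{equation}
In particular $x\ll R/B$ on the support of $G_g$. Suppose that $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$ and $cx\ne0$. The matrix $\g g^{-1}$ has bottom row $(x,y)$ and upper left entry $pa-qb$, and $c(pa-qb)-ax=q$. Therefore
\begin{equation}\label{recip}
\frac{\bar d}c\equiv\frac{\bar y}x-\frac q{xc}\pmod1.
\end{equation}

Write $\cD=\{(x,y)\in\R^2:0\le y<x\}$. For integers $x\ge1$ and $y$, let $\chi_x(y)=e(h\bar y/x)$ if $x$ and $y$ are coprime, and $\chi_x(y)=0$ otherwise. Given $p/q$ and a primitive vector $v\ne\pm(q,p)$, there is exactly one $g$ with bottom row $\pm(q,p)$ such that $vg^{-1}\in\cD$. Indeed, the sign is determined by $x>0$, and the choices of top row move $y$ through one residue class modulo $x$. The excluded vectors contribute $O(B^2)$ in all, so
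\begin{equation}\label{changed}
\Sigma(G)=\sum_{g\in\cG}\ \sum_{(x,y)\in\cD\cap\Z^2}G_g\big((x,y)g\big)\,\chi_x(y)\,e\Big(-\frac{hq}{xc}\Big)+O(B^2).
\end{equation}

We now localize $q$ and $x$. Let $Q\le B$ and $C\ll R/B$ run over $1,2,4,\dots$, and let $\cG_Q$ be the part of $\cG$ with $Q\le|q|<2Q$. Take a smooth $w_0$, supported in $[\frac12,2]$, with $\sum_{j\ge0}w_0(x/2^j)=1$ for $x\ge1$. Define
\begin{equation}\label{Psi}
\Psi(x,y)=w_0\Big(\frac xC\Big)\sum_{g\in\cG_Q}G_g\big((x,y)g\big),\qquad
\Sigma(Q,C)=\sum_{(x,y)\in\cD\cap\Z^2}\Psi(x,y)\chi_x(y).
\end{equation}
Left multiplication by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ preserves $\cG_Q$ and does not change $G_g$. Thus $\Psi(x,y+x)=\Psi(x,y)$.

\section{The overlap of the tubes}\label{sec:tubes}

Fix $A'\ge A$ so large that, when $T\ge A'$, every point within distance $4K$ of the support of an adapted function lies in $\cA(R,T;A')$. For $g\in\cG_Q$ define the tube
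\[
\cT_g=\{(x,y)\in\R^2:\ C/2\le x\le2C,\ (x,y)g\in\cA(R,T;A')\},
\]
and let $\nu(x,y)$ be the number of $g\in\cG_Q$ with $(x,y)\in\cT_g$.

Let $\cG_Q^0\subset\cG_Q$ contain one matrix for each bottom row, so that $\#\cG_Q^0\ll Q^2$. If $f\ge0$ satisfies $f(x,y+x)=f(x,y)$, then unfolding gives
\begin{equation}\label{unfold}
\sum_{\cD\cap\Z^2}\nu f=\sum_{g\in\cG_Q^0}\ \sum_{\cT_g\cap\Z^2}f,
\end{equation}
and likewise for integrals. In particular we may take $f=\nu$.

\begin{lemma}\label{lem:tubes}
If $B_0$ is sufficiently large, then every vertical section of $\cT_g$ has diameter $O(K/Q)$, and
\begin{align}
\sum_{\cD\cap\Z^2}\nu&\ll QKC\ll RK,\label{nu1}\\
\iint_\cD\nu^2\,dx\,dy&\ll RK\log2R,\label{nu2}\\
\Big(\sum_{\cD\cap\Z^2}\nu\Big)\Big(\sum_{\cD\cap\Z^2}\nu^2\Big)&\ll(RK)^2\log2R.\label{nu3}
\end{align}
\end{lemma}

\begin{proof}
Let $(x_1,y_1)$ and $(x_2,y_2)$ lie in $\cT_g$, and put $(c_i,d_i)=(x_i,y_i)g$. By \eqref{onA}, the Lipschitz condition and \eqref{coords},
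\[
|c_1-c_2|\ll K+R\Big|\frac{x_1}{qc_1}-\frac{x_2}{qc_2}\Big|\ll K+\frac{|x_1-x_2|}Q+\frac{|c_1-c_2|}{QB},
\]
with constants depending only on $r$ and $A'$. We choose $B_0$ so that the last term can be absorbed on the left. Dividing by $|q|$ we obtain
\begin{equation}\label{slope}
\Big|y_1-y_2+\frac{q'}q(x_1-x_2)\Big|\ll\frac KQ+\frac{|x_1-x_2|}{Q^2}.
\end{equation}
The case $x_1=x_2$ is the assertion about vertical sections. Since $K/Q\gg1$, each section contains $O(K/Q)$ integers, and \eqref{nu1} follows from \eqref{unfold}.

Now fix $g\in\cG_Q^0$. For a second matrix $\tilde g\in\cG_Q$ put $\Delta=q'/q-\tilde q'/\tilde q$. The fraction $\tilde q'/\tilde q$ determines $\tilde g$ up to $O(1)$ choices, because $\tilde p\tilde q'\equiv1\pmod{\tilde q}$ and $|\tilde p|\le3|\tilde q|$. Distinct fractions differ by at least $(2Q)^{-2}$. Hence for each integer $j\ge0$ there are $O(1)$ matrices $\tilde g$ with $j\le Q^2|\Delta|<j+1$.

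At a common point of $\cT_g$ and $\cT_{\tilde g}$ we have $\Delta x=c/q-\tilde c/\tilde q\ll R/Q$. So the two tubes can meet only if $j\ll QR/C$. For two common points, subtracting the two instances of \eqref{slope} gives
\[
|\Delta||x_1-x_2|\ll\frac KQ+\frac{|x_1-x_2|}{Q^2}.
\]
Once $j$ exceeds a constant, the projection of $\cT_g\cap\cT_{\tilde g}$ to the $x$-axis therefore has diameter $O(QK/j)$. For the remaining $j$ it has diameter $O(C)$. Summing over $j$ and $g$, we find
\begin{align*}
\iint_\cD\nu^2\,dx\,dy&\ll Q^2\cdot\frac KQ\,\big(C+QK\log2R\big),\\
\sum_{\cD\cap\Z^2}\nu^2&\ll Q^2\cdot\frac KQ\,\Big(C+QK\log2R+\frac{QR}C\Big).
\end{align*}
The extra term in the second line allows one additional integer $x$ for each $j$.

By \eqref{Brange} we have $QC\ll R$, $Q^2K\ll R$ and $Q^3\ll R$. The first two inequalities give \eqref{nu2}, and show that $\sum\nu^2\ll RK\log2R+Q^2KR/C$. Multiplying by \eqref{nu1} and using the third inequality gives \eqref{nu3}.
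\end{proof}

The factor $e(-hq/xc)$ in \eqref{changed} can now be removed. By \eqref{nu1} the cost for each pair $Q,C$ is $\ll hQ(CR)^{-1}\cdot QKC=hQ^2/T\ll h$. Thus
\begin{equation}\label{reduction}
\Sigma(G)\ll(\log2R)^2\Big(\max_{Q,C}|\Sigma(Q,C)|+h\Big)+T.
\end{equation}

\section{A mean square for sums of Kloosterman sums}\label{sec:kuz}

Let $S(h,n;x)=\sum_{y\bmod x}\chi_x(y)e(ny/x)$ be the Kloosterman sum. This section is devoted to the following estimate.

\begin{proposition}\label{prop:mean}
Fix $w\in C_c^\infty(0,\infty)$. Let $C,T\ge1$ and $0<N\le T$, and suppose that $hN\le C^2$. Then
\[
\sum_{|n|\le N}\int_{-T}^T\Big|\sum_{x\ge1}S(h,n;x)\,w\Big(\frac xC\Big)x^{it}\Big|^2dt\ll(hCT)^\eps\,C^2\,T\,(T+h^{1/2}).
\]
\end{proposition}

We first recall the spectral results that are needed, in the normalization of \cite{Mo}. Let $\frac14+\kappa_j^2$ be the eigenvalues of an orthonormal basis of Hecke--Maass cusp forms for $\G$. All $\kappa_j$ are real and greater than $1$. Let $\lambda_j(n)$ be the Hecke eigenvalues, with $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of the form, and let $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$ be the harmonic weight.

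For $n\ne0$ and $\phi\in C_c^\infty(0,\infty)$, Kuznetsov's formula (\cite{Ku}, \cite[Chapter 2]{Mo}) states that
\begin{multline}\label{kuz}
\sum_{x\ge1}\frac{S(h,n;x)}x\,\phi\Big(\frac{4\pi\sqrt{h|n|}}x\Big)=\sum_j\alpha_j\lambda_j(h)\lambda_j(n)\check\phi(\kappa_j)\\
+\frac1\pi\int_{-\infty}^\infty\frac{\sigma_{2i\kappa}(h)\sigma_{2i\kappa}(|n|)}{(h|n|)^{i\kappa}|\zeta(1+2i\kappa)|^2}\,\check\phi(\kappa)\,d\kappa+\mathcal H.
\end{multline}
Here, for $n>0$,
\[
\check\phi(\kappa)=\frac{\pi i}{2\sinh\pi\kappa}\int_0^\infty\big(J_{2i\kappa}(u)-J_{-2i\kappa}(u)\big)\phi(u)\frac{du}u,
\]
and for $n<0$ the Bessel function $J$ is replaced by $I$. The holomorphic contribution $\mathcal H$ vanishes for $n<0$. For $n>0$ Deligne's bound gives
\[
\mathcal H\ll(hn)^\eps\sum_{m\ge2\text{ even}}m\int_0^\infty|J_{m-1}(u)\phi(u)|\frac{du}u.
\]

We also use two mean value estimates, valid for $Y\ge1$. The first is Kuznetsov's (see \cite[Chapter 2]{Mo}):
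\begin{equation}\label{kuzmean}
\sum_{\kappa_j\le Y}\alpha_j\lambda_j(h)^2\ll Y^2+h^{1/2+\eps}.
\end{equation}
The second is the spectral large sieve for a unit window, due to Luo and Jutila (see \cite{Ju}). For all complex $a_n$,
\begin{equation}\label{ls}
\sum_{Y\le\kappa_j\le Y+1}\alpha_j\Big|\sum_{1\le n\le N}a_n\lambda_j(n)\Big|^2\ll(Y+N)^{1+\eps}\sum_n|a_n|^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Since $|S(h,0;x)|\le\gcd(h,x)$, the term $n=0$ contributes $O(\tau(h)^2C^2T)$.

For $1\le|n|\le N$ put
\[
W(u)=uw(u),\qquad Z=4\pi\sqrt{h|n|}/C,\qquad\phi(u)=W(Z/u)(Z/u)^{it}.
\]
Then $4\pi/C\le Z\le4\pi$, and the sum over $x$ in the proposition is $C^{1+it}$ times the left side of \eqref{kuz}. The function $\phi$ is bounded and is supported on $u\asymp Z$. As $|J_{m-1}(u)|\le(u/2)^{m-1}/(m-1)!$, we have $\mathcal H\ll(hN)^\eps$.

Write $\widetilde W(s)=\int_0^\infty W(u)u^{s-1}du$. Inserting the power series of the Bessel functions gives
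\begin{equation}\label{series}
\check\phi(\kappa)=\sum_{\sigma=\pm1}\sum_{l\ge0}b_l(\sigma\kappa)\,(Z/2)^{2l+2i\sigma\kappa}\,\widetilde W(it-2i\sigma\kappa-2l),
\end{equation}
where $b_l$ depends on $n$ only through its sign, and
\[
|b_l(\kappa)|=\frac{\pi}{2\,l!\,|\sinh(\pi\kappa)\,\Gamma(l+1+2i\kappa)|}\ll\frac{|\kappa|^{-1/2}}{l!^2}\qquad(|\kappa|\ge1).
\]
Integration by parts shows that $\widetilde W(iu-2l)\ll A_1^l(1+|u|)^{-4}$ for a constant $A_1$. For $|\kappa|\le1$ we have simply $\check\phi(\kappa)\ll\log2C$. Since $1/\zeta(1+2i\kappa)\ll(1+|\kappa|)^\eps$, the integral in \eqref{kuz} is $O((hCT)^\eps)$. Thus this integral and $\mathcal H$ together contribute $O((hCT)^\eps C^2NT)$ to the mean square, which is acceptable.

For the Maass forms we use \eqref{series} and Minkowski's inequality. The factor $(Z/2)^{2l}\le(2\pi)^{2l}$ comes out of the sum over $j$, and $\sum_l(4\pi^2A_1)^l/l!^2$ converges. It is therefore enough to show, for $\sigma=\pm1$, that
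\begin{equation}\label{maass}
\int_{-T}^T\sum_{1\le n\le N}\Big|\sum_j\beta_j(t)\alpha_j^{1/2}\lambda_j(n)n^{i\sigma\kappa_j}\Big|^2dt\ll(hT)^\eps\,T\,(T+h^{1/2})
\end{equation}
whenever
\[
|\beta_j(t)|\le\alpha_j^{1/2}|\lambda_j(h)|\,\kappa_j^{-1/2}(1+|t-2\sigma\kappa_j|)^{-4}.
\]

The dual form of \eqref{ls} implies
\[
\sum_{1\le n\le N}\Big|\sum_{Y\le\kappa_j<Y+1}\beta_j\alpha_j^{1/2}\lambda_j(n)n^{i\sigma\kappa_j}\Big|^2\ll(Y+N)^{1+\eps}\sum_{Y\le\kappa_j<Y+1}|\beta_j|^2.
\]
To remove the twist here, divide the window into $O(\log2N)$ intervals of length at most $1/\log2N$. On an interval with endpoint $Y'$, expand $n^{i\sigma(\kappa_j-Y')}$ in its exponential series, which separates $n$ from $j$ at bounded cost.

Now sum over the integers $Y\ge1$, using Cauchy's inequality with weights $(1+|t-2\sigma Y|)^{-2}$. The integrand in \eqref{maass} is then
\[
\ll\sum_j(\kappa_j+T)^{1+\eps}\,\frac{\alpha_j\lambda_j(h)^2}{\kappa_j}\,(1+|t-2\sigma\kappa_j|)^{-6}.
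\]
The integral of the last factor over $|t|\le T$ is $O((1+\kappa_j/T)^{-5})$. So the left side of \eqref{maass} is
\[
\ll T^{1+\eps}\sum_j\frac{\alpha_j\lambda_j(h)^2}{\kappa_j}\Big(1+\frac{\kappa_j}T\Big)^{-3}\ll T^{1+\eps}(T+h^{1/2+\eps}),
\]
by \eqref{kuzmean} applied in dyadic ranges.
\end{proof}

\section{Wide annuli}\label{sec:wide}

\begin{proposition}\label{prop:wide}
Let $G$ be adapted to $(R,T)$, with $1\le T\le R^{2/3}$. Then
\[
\Sigma(G)\ll(hR)^\eps\big(RT^{1/2}+Rh^{1/4}+hT\big).
\]
\end{proposition}

\begin{proof}
Take $B=B_0T^{1/2}$, which satisfies \eqref{Brange}. By \eqref{reduction} it suffices to bound each $\Sigma(Q,C)$. Put $N_0=CQ/K\ll T$ and $N=R^\eps N_0$. If $hN>C^2$, then $C<R^\eps hQ/K$, and \eqref{nu1} gives
\[
\Sigma(Q,C)\ll QKC\ll R^\eps hQ^2\ll R^\eps hT.
\]
We may therefore suppose that $hN\le C^2$.

The function $\Psi(x,x\alpha)$ has period $1$ in $\alpha$. Set
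\[
\psi(n,t)=\int_0^\infty\!\!\int_0^1\Psi(x,x\alpha)\,e(-n\alpha)\,x^{-it}\,d\alpha\,\frac{dx}x.
\]
Choose $w\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. Fourier and Mellin inversion give
\begin{equation}\label{inversion}
\Sigma(Q,C)=\frac1{2\pi}\sum_{n\in\Z}\int_{-\infty}^\infty\psi(n,t)\sum_{x\ge1}S(h,n;x)\,w\Big(\frac xC\Big)x^{it}\,dt.
\end{equation}

Applied to $G_g((x,x\alpha)g)$, the operator $x\partial_x$ acts as $c\partial_c+d\partial_d$, and $\partial_\alpha$ acts as $x(q\partial_c+p\partial_d)$. Hence
\[
(x\partial_x)^i\partial_\alpha^j\,\Psi(x,x\alpha)\ll_{i,j}T^iN_0^j\,\nu(x,x\alpha).
\]
Put $T'=R^\eps\max(T,N_0)\ll R^\eps T$. By \eqref{nu2} and repeated integration by parts, we may restrict \eqref{inversion} to $|n|\le N$ and $|t|\le T'$ with an error $O(1)$.

By Plancherel's theorem and \eqref{nu2},
\[
\sum_n\int_{-\infty}^\infty|\psi(n,t)|^2dt\ll C^{-2}\iint_\cD\nu^2\,dx\,dy\ll C^{-2}RK\log2R.
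\]
Cauchy's inequality and Proposition~\ref{prop:mean} now yield
\[
|\Sigma(Q,C)|^2\ll(hR)^\eps RK\,T\,(T+h^{1/2})=(hR)^\eps R^2(T+h^{1/2}).\qedhere
\]
\end{proof}

This estimate meets the trivial bound $R^2/T$ at $T=R^{2/3}$. By itself it would give Theorem~\ref{thm:main} with the exponent $4/3$.

\section{Thin annuli}\label{sec:thin}

To go further we need a higher moment of short Kloosterman sums. Because the modulus is averaged, Weil's bound for prime moduli suffices.

\begin{lemma}\label{lem:moment}
Fix an integer $k\ge1$. For $M,N\ge1$ and complex numbers $|\beta_n|\le1$,
\[
\sum_{x\le M}\ \sum_{y\bmod x}\Big|\sum_{1\le n\le N}\beta_n\chi_x(y+n)\Big|^{2k}\ll(hMN)^\eps\big(M^2N^k+M^{3/2}N^{2k}\big).
\]
\end{lemma}

\begin{proof}
Open the power. There are $O(N^k)$ tuples $(n_1,\dots,n_{2k})$ in which every entry occurs at least twice, and each contributes at most $M^2$. In any other tuple some entry $n_i$ occurs only once, so that
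\[
D=h\prod_{j\ne i}|n_i-n_j|\ne0.
\]
For such a tuple the sum over $y$ is
\[
V(x)=\sum_{y\bmod x}\ \prod_{j\le k}\chi_x(y+n_j)\prod_{j>k}\overline{\chi_x(y+n_j)}.
\]
By the Chinese remainder theorem this is a product of sums of the same shape over the prime powers exactly dividing $x$, with $h$ multiplied by a unit in each.

Consider a factor whose modulus is a prime $\ell\nmid D$. Its phase is a rational function over $\mathbb F_\ell$ with at most $2k$ poles, all simple, and $-n_i$ is one of them. By Weil's bound for such functions (see \cite{MM}) the factor is $O_k(\ell^{1/2})$. We estimate all other factors trivially. Writing $x=x_1x_2$, where $x_1$ is squarefree, $x_2$ is squarefull and the two are coprime, we get
\[
V(x)\ll x^\eps\,x_1^{1/2}\gcd(x_1,D)^{1/2}\,x_2.
\]
Since $\sum_{x_1\le Y}\gcd(x_1,D)^{1/2}\le Y\tau(D)$, it follows that
\[
\sum_{x\le M}|V(x)|\ll M^{3/2+\eps}\tau(D)\sum_{\substack{x_2\le M\\ \text{squarefull}}}x_2^{-1/2}\ll(hMN)^\eps M^{3/2}.
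\]
There are at most $N^{2k}$ tuples, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:thin}
Fix an integer $k\ge3$. Let $G$ be adapted to $(R,T)$, with $R^{(4k-2)/(6k-1)}\le T\le R^{4/5}$. Then
\[
\Sigma(G)\ll(hR)^\eps\bigg(\frac{R^2}T\Big(\frac{T^{(5k-1)/(2k-1)}}{R^2}\Big)^{1/(2k)}+h\bigg).
\]
In particular, for $R^{10/17}\le T\le R^{4/5}$,
\begin{equation}\label{sixth}
\Sigma(G)\ll(hR)^\eps\big(R^{5/3}T^{-8/15}+h\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $R$ is large, so that $T\ge A'$. Put
\[
N=\big\lfloor T^{1/(2k-1)}\big\rfloor,\qquad B=K/N\asymp R\,T^{-2k/(2k-1)}.
\]
The lower bound on $T$ gives $B\ll T^{1/2}$, and the upper bound gives $B\ge R^{1/25}$. So \eqref{Brange} holds. Moreover
\begin{equation}\label{Csize}
C\ll R/B=TN\asymp N^{2k}\asymp T^{2k/(2k-1)}.
\end{equation}

Unfolding \eqref{Psi}, we have
\[
\Sigma(Q,C)=\sum_{g\in\cG_Q^0}\sum_{x\ge1}\sum_{y\in\Z}f_{g,x}(y)\chi_x(y),\qquad f_{g,x}(y)=w_0(x/C)\,G_g\big((x,y)g\big).
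\]
Let $L=K/Q$. By Lemma~\ref{lem:tubes}, $f_{g,x}$ is supported in an interval of length $O(L)$, and its $j$-th derivative is $O_j(L^{-j})$. Its Fourier transform therefore satisfies
\[
\hat f_{g,x}(u)\ll L(1+L|u|)^{-2},
\]
uniformly in $g$ and $x$.

Replace $y$ by $y+n$ and average over $1\le n\le N$. This shift moves $(x,y)g$ by $n(q,p)$, a vector of length at most $4NB=4K$. By the choice of $A'$, the condition $f_{g,x}(y+n)\ne0$ implies $(x,y)\in\cT_g$. Thus
\[
\sum_yf_{g,x}(y)\chi_x(y)=\frac1N\int_{-\infty}^\infty\hat f_{g,x}(u)\sum_{y:\,(x,y)\in\cT_g}e(uy)\,W_u(x,y)\,du,
\]
where
\[
W_u(x,y)=\sum_{1\le n\le N}e(un)\chi_x(y+n).
\]
We insert the bound for $\hat f_{g,x}$, whose integral is $O(1)$, sum over $g$ and $x$, and fold up again by \eqref{unfold}. This gives
\[
\Sigma(Q,C)\ll\sup_u\frac1N\sum_{\cD\cap\Z^2}\nu\,|W_u|.
\]

By H\"older's inequality,
\[
\Big(\sum_{\cD\cap\Z^2}\nu\,|W_u|\Big)^{2k}\le\Big(\sum_{\cD\cap\Z^2}\nu\Big)^{2k-2}\Big(\sum_{\cD\cap\Z^2}\nu^2\Big)\sum_{x\le2C}\ \sum_{y\bmod x}|W_u(x,y)|^{2k}.
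\]
By \eqref{nu1} and \eqref{nu3} the product of the first two factors is $O((RK)^{2k-1}\log2R)$. By Lemma~\ref{lem:moment} and \eqref{Csize} the last factor is $O((hR)^\eps N^{2k}T^{3k/(2k-1)})$. Hence
\[
\Sigma(Q,C)\ll(hR)^\eps(RK)^{1-1/(2k)}\,T^{3/(4k-2)}.
\]
As $RK=R^2/T$, this is the first term in the proposition. It is at least $T$, so \eqref{reduction} completes the proof. The bound \eqref{sixth} is the case $k=3$.
\end{proof}

\section{Application to lattice points}\label{sec:app}

\subsection{Removing the sharp cutoff}
Choose a smooth $U$, supported in $(-2,2)$, such that the function $U(d/c)\mathbf 1_{c>0}$ and its rotations through $\pi/2$, $\pi$ and $3\pi/2$ sum to $1$ away from the origin. These rotations lie in $\G$ and fix $i$, so they preserve $\xi$. They also preserve admissibility. It is therefore enough to estimate the Weyl sums with this weight inserted.

In the sector $|d|\le2c$, the condition $(c,d)\in R\Omega$ reads $c\le R\,r(d/c)$, where $r$ is a positive Lipschitz function on $[-2,2]$. We extend $r$ to $\R$ by its values at the endpoints. In the same sector
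\[
\xi(c,d)\equiv\frac{\bar d}c-\frac d{c(c^2+d^2)}\pmod1,
\]
so replacing $\xi$ by $\bar d/c$ costs $O(h\log2R)$. We are left with $\Sigma(F_R)$, where
\[
F_R(c,d)=U(d/c)\,\mathbf 1_{0<c\le R\,r(d/c)}.
\]

Let $r_T$ be the convolution of $r$ with a fixed smooth probability density of compact support, scaled to width $1/T$. Then $r_T=r+O(1/T)$ and $r_T^{(j)}\ll_jT^{j-1}$ for $j\ge1$. Let $V$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $c>0$ put
\[
F_{R,T}(c,d)=U(d/c)\,V\Big(T\log\frac c{R\,r_T(d/c)}\Big),
\]
and set $F_{R,T}=0$ for $c\le0$. If the constant $A$ is large enough, then $F_{R,T}$ agrees with $F_R$ outside $\cA(R,T;A)$, so that
\begin{equation}\label{tail}
\Sigma(F_R)=\Sigma(F_{R,T})+O(R^2/T)\qquad(1\le T\le R).
\end{equation}
For the same reason, and by the chain rule, the differences
\[
F_{R,T}-F_{R,T/2}\quad(T\ge2)\qquad\text{and}\qquad F_{R+R/T,\,T}-F_{R,T}
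\]
are adapted to $(R,T)$.

We shall also need the elementary count
\begin{equation}\label{prim}
\#(R\Omega\cap\Z^2_*)=\frac6{\pi^2}|\Omega|R^2+O(R\log2R),
\end{equation}
which follows by M\"obius inversion, since the boundary of $\Omega$ has finite length.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le h\le R^{21/31}$. Put $T_0=R^{20/31}$, and let $T_1$ be the largest power of $2$ not exceeding $R^{21/31}$. By \eqref{tail},
\[
\Sigma(F_R)=\Sigma(F_{R,1})+\sum_{T=2,4,\dots,T_1}\Sigma(F_{R,T}-F_{R,T/2})+O(R^{41/31}).
\]

Up to $O(1)$, the first term is the sum of $\Sigma(F_{2R',1}-F_{R',1})$ over those $R'=R/2,R/4,\dots$ that are at least $1$. Each of these functions is adapted to $(R',1)$. By Proposition~\ref{prop:wide} their total is $O(R^\eps(Rh^{1/4}+h))$, which is acceptable.

For $T\le T_0$, Proposition~\ref{prop:wide} bounds the summand by
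\[
R^\eps\big(RT_0^{1/2}+Rh^{1/4}+hT_0\big)\ll R^{41/31+\eps}.
\]
For $T_0<T\le T_1$ we may use \eqref{sixth}, because $\frac{10}{17}<\frac{20}{31}$ and $\frac{21}{31}<\frac45$. It gives
\[
R^\eps\big(R^{5/3}T_0^{-8/15}+h\big)\ll R^{5/3-32/93+\eps}=R^{41/31+\eps}.
\]
This proves \eqref{weyl}.

Now apply the Erd\H os--Tur\'an inequality with frequencies up to $H=R^{21/31}$. Together with \eqref{prim}, it shows that the error in \eqref{count} is
\[
\ll\frac{R^2}H+\sum_{h\le H}\frac{R^{41/31+\eps}}h\ll R^{41/31+2\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Take $R=X^{1/2}$ and $\Omega=\{(c,d):|cz+d|^2\le\Im z\}$, an ellipse of area $\pi$. The cosets with $\Im\g z\ge1/X$ correspond to the pairs $\pm v$ of primitive vectors in $R\Omega$. By \eqref{prim} there are $3X/\pi+O(R\log2R)$ of them. Since
\[
\g z-\g i=\frac{z-i}{(cz+d)(ci+d)}\ll_z|v|^{-2},
\]
the sum in \eqref{good} is half the sum in \eqref{weyl}, up to $O_z(h\log2R)$. This gives the second assertion. The first follows from the Erd\H os--Tur\'an inequality as above.
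\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
For $K\ge R^{1/3}$ the result follows by subtracting two instances of \eqref{count}. Otherwise $T=R/K$ satisfies $R^{2/3}\le T\le R^{4/5-\eta}$. Let $T^*$ be the largest number of the form $2^jT$ not exceeding $R^{\eta/2}T$.

By \eqref{tail}, $\Sigma(F_{R+K}-F_R)$ differs from $\Sigma(F_{R+K,T^*}-F_{R,T^*})$ by $O(R^{1-\eta/2}K)$. The function $F_{R+K,T^*}-F_{R,T^*}$ is a signed sum of $F_{R+K,T}-F_{R,T}$ and of the differences $F_{R',T'}-F_{R',T'/2}$, with $R'\in\{R,R+K\}$ and $T'=2T,4T,\dots,T^*$.

Choose $k\ge3$ so large that
\[
\frac{5k-1}{2k-1}\Big(\frac45-\frac\eta2\Big)<2.
\]
Since $(4k-2)/(6k-1)<2/3$, Proposition~\ref{prop:thin} applies to each of these $O(\log R)$ functions when $R$ is large. It shows that, for some $\delta>0$, the Weyl sums over the annulus are $O(R^{1-2\delta}K)$ uniformly for $1\le h\le R$. We may take $\delta<1/5$. The theorem now follows from \eqref{prim} and the Erd\H os--Tur\'an inequality.
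\end{proof}

\end{document}
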